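# A short proof of the quadratic kernel for Subset-FAST, and a linear kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jana, Kanesh, Kundu, Lokshtanov and Saurabh proved that Subset Feedback Arc Set in Tournaments has a kernel with $O(k^2)$ vertices. We give a short, self-contained proof that uses three reduction rules and elementary counting. A local version of the same argument gives a kernel with $O(k)$ vertices, answering a question of theirs. We also give a short proof of their subexponential algorithm, with a better running time.

## 1. Introduction

An instance of **Subset-FAST** consists of a tournament $T$ on a set $V$ of $n$ vertices, a set $S\subseteq V$ of *terminals*, and an integer $k\ge0$. An *$S$-cycle* is a directed cycle through a terminal. A *solution* is a set of arcs meeting every $S$-cycle, and $\operatorname{opt}(T)$ is the minimum size of a solution. The question is whether $\operatorname{opt}(T)\le k$.

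**Previous results.** The case $S=V$ has a simple quadratic vertex kernel [1, 4] and a linear one [3, 8]. Two kernels are known for general $S$.

- Jana et al. [7] obtain $30k^2+O(k)$ vertices, the best previous bound I know of. Their proof has nine reduction rules. It bounds the number of terminals using conflict packings, König's theorem and safe partitions. It then bounds each neighbourhood class of non-terminals by arc swapping and an irrelevant-vertex case analysis. They also give a $2^{O(\sqrt k\log k)}+n^{O(1)}$ algorithm and ask for a linear kernel.
- Bai [2] obtains $O((\alpha k)^2)$ vertices from an $\alpha$-approximation algorithm followed by local search. With the known $\alpha=O(\log k\log\log k)$, this is slightly worse than quadratic.

**What is new.** The main contribution is a short proof of the kernel theorem of [7].

**Theorem 1.** *There is a polynomial-time algorithm that, given $(T,S,k)$, either correctly answers no or outputs an equivalent Subset-FAST instance $(T',S',k')$ with $k'\le k$ and at most $20k^2+19k$ vertices.*

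As usual, "no" can be replaced by a fixed no-instance, such as a directed triangle of terminals with budget $0$.

The whole proof is in Sections 2 and 3, and it invokes no outside result. It uses no packing, matching, flow or approximation algorithm, and it never bounds the terminals separately. Two ideas make it short. First, the algorithm decides which vertices must precede which by counting paths of length two, so a solution is needed only in the analysis. Second, a set of vertices that must stay together is replaced by a smaller *regular* tournament. This is too well connected to be split, which makes the replacement easy to justify.

Sections 4 and 5 prove two improvements, neither of which is needed for Theorem 1.

**Theorem 2.** *Theorem 1 holds with $217k$ in place of $20k^2+19k$.*

**Theorem 3.** *Subset-FAST can be solved in time $2^{O(\sqrt k)}+n^{O(1)}$.*

**Credit.** The ranking formulation and the degree count in Lemma 3 appear in similar forms in [2, 7]. Rules 1 and 2 are variants of rules in [2], which extend the classical rules for $S=V$. The plan of bounding terminal-free intervals and the spans of backward arcs is also in [2]. The observation that only the *number* of arcs to a group of vertices matters underlies the arc swapping of [7]. Section 5 follows the cut-enumeration method of Fomin and Pilipczuk [6].

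## 2. Four elementary lemmas

A *ranking* is an ordered partition
$$B_0,\ \{s_1\},\ B_1,\ \dots,\ \{s_t\},\ B_t$$
of $V$, where $s_1,\dots,s_t$ are the terminals in some order. The sets $B_i$ are called *bags* and may be empty. The *rank* $f(x)$ is the position of the part containing $x$. Thus no other vertex has the same rank as a terminal.

An arc $v\to u$ is *backward* if $f(u)<f(v)$. Its *span* is then $\{x: f(u)\le f(x)\le f(v)\}$. The *cost* of a ranking is its number of backward arcs.

**Lemma 1.** *The backward arcs of a ranking form a solution, and the minimum cost of a ranking is $\operatorname{opt}(T)$.*

*Proof.* A cycle without backward arcs stays inside one part, so it contains no terminal. Conversely, let $F$ be a solution, and sort the strong components of $T-F$ topologically. Each terminal is a component by itself. Merging consecutive terminal-free components gives a ranking whose backward arcs all lie in $F$. ∎

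**Lemma 2.** *Fix a ranking.*

*(a) If every strong component of $T$ contains an $S$-cycle, then the spans cover $V$.*

*(b) Let $C$ be a subset of the span of a backward arc $v\to u$, with at most $m$ vertices in each part. If $|C|>3m+2r$, then there is a terminal $s$ such that at least $r$ vertices $x\in C$ satisfy $f(u)<f(x)<f(s)$, and at least $r$ satisfy $f(s)<f(x)<f(v)$.*

*Proof.* (a) The strong component of a vertex $x$ contains an $S$-cycle, so it contains a vertex $y$ with $f(y)\ne f(x)$. If $f(y)>f(x)$, a path from $y$ to $x$ has an arc $v\to u$ with $f(u)\le f(x)<f(v)$. If $f(y)<f(x)$, a path from $x$ to $y$ has one with $f(u)<f(x)\le f(v)$.

(b) Discard the vertices of $C$ of rank $f(u)$ or $f(v)$. Sort the rest by rank, and set aside the first $r$ and the last $r$. More than $m$ vertices remain, so they are not all in one part. Hence some terminal $s$ has rank between their lowest and highest ranks, inclusive. Since $s$ shares its rank with no other vertex, the first $r$ vertices are ranked strictly below $s$ and the last $r$ strictly above. ∎

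**Lemma 3.** *In any tournament, all but at most $4b+2$ vertices have more than $b$ in-neighbours and more than $b$ out-neighbours.*

*Proof.* If $m$ vertices have out-degree at most $b$, then $\binom m2\le mb$, so $m\le 2b+1$. The same holds for in-degrees. ∎

**Shrinking.** Let $W$ be a set of $2b+4$ non-terminals. To *shrink* $W$, replace it by a regular tournament on a set $W'$ of $2b+3$ new non-terminals. For example, take the arcs $i\to i+1,\dots,i\to i+b+1$ modulo $2b+3$.

Each vertex $x\notin W$ had some number $p_x$ of arcs to $W$ and $q_x$ of arcs from $W$, with $p_x+q_x=2b+4$. Subtract one from the larger number, breaking ties arbitrarily. Join $x$ to $W'$ with the resulting numbers of arcs in each direction, one arc per vertex of $W'$. This gives a tournament $T'$ with one vertex fewer than $T$. Note that **a number that was changed is still greater than $b$**.

**Lemma 4.**

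*(a) If a ranking of $T$ puts $W$ in one bag, then $T'$ has a ranking of no greater cost.*

*(b) If a ranking of $T'$ has at most $b$ backward arcs with an end in $W'$, then $T$ has a ranking of the same cost.*

*Proof.* When $W$ lies in one bag, the number of backward arcs between $x\notin W$ and $W$ is $p_x$, $q_x$ or $0$, according as $x$ is above, below or in that bag. The same holds for $W'$ with the new numbers. For (a), put $W'$ in place of $W$. None of these numbers increases.

For (b), let $\emptyset\ne X\subsetneq W'$. By regularity, half of the arcs between $X$ and $W'\setminus X$ enter $X$. Their number is $|X|(2b+3-|X|)/2\ge b+1$. If $W'$ met several bags, its lowest-ranked vertices would form such a set $X$, and all these arcs would be backward. So $W'$ lies in one bag. Put $W$ in its place. Each of the new numbers that contributes to the cost is at most $b$, so it was not changed by shrinking. ∎

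## 3. Proof of Theorem 1

Call a ranking *good* if its cost is at most $k$. By Lemma 1, the answer is yes exactly when a good ranking exists.

Write $x\Rightarrow y$ if there are more than $k$ paths of length two from $x$ to $y$. These paths are arc-disjoint, so in a good ranking one of them has no backward arc. Hence
$$x\Rightarrow y\quad\text{implies}\quad f(x)\le f(y)\ \text{ in every good ranking.}\tag{1}$$

Call a non-terminal $w$ *settled* if every terminal $s$ satisfies $s\Rightarrow w$ or $w\Rightarrow s$. Its *type* is $\{s\in S:s\Rightarrow w\}$. By (1), in a good ranking the type of a settled vertex is exactly the set of terminals below it. Therefore:

> (2) In a good ranking, two settled vertices share a bag if and only if they have the same type.

### The algorithm

Apply the following rules as long as possible, answering no if $k$ becomes negative.

> **Rule 1.** Delete a strong component that contains no $S$-cycle.
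>
> **Rule 2.** If $v\to u$ is an arc and $u\Rightarrow s\Rightarrow v$ for some terminal $s$, reverse this arc and decrease $k$ by one.
>
> **Rule 3.** If $W$ is a set of $2k+4$ settled vertices of the same type, shrink $W$ (with $b=k$).

If more than $20k^2+19k$ vertices remain, answer no. Otherwise output the instance.

Each rule can be tested and applied in polynomial time. Rules 1 and 3 decrease the number of vertices. Rule 2 decreases $k$ and applies only when $k<n$. So there are at most $2n$ steps.

### The rules preserve the answer

Rule 1 does not change the set of $S$-cycles.

In Rule 2, every good ranking has $f(u)\le f(s)\le f(v)$ by (1). As $u\ne v$ and $s$ is alone in its rank, the arc $v\to u$ is backward. So reversing it lowers the cost of every good ranking by one. Conversely, undoing the reversal raises the cost of any ranking by at most one.

In Rule 3, a good ranking of $T$ puts $W$ in one bag by (2), so Lemma 4(a) gives a good ranking of $T'$. Lemma 4(b) gives the converse.

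### A reduced yes-instance is small

Suppose that no rule applies, and fix a good ranking. Call a vertex *clean* if it is not an end of a backward arc. At most $2k$ vertices are not clean. A clean vertex has an arc from every vertex of lower rank and an arc to every vertex of higher rank.

*Each bag has at most $6k+5$ clean vertices.* Let $C$ be the set of clean vertices of a bag. Suppose $w\in C$ has more than $k$ in-neighbours and more than $k$ out-neighbours in $C$. These neighbours show that $s\Rightarrow w$ for each terminal $s$ below the bag, and $w\Rightarrow s$ for each terminal $s$ above it. So $w$ is settled. By (2) and Rule 3, there are at most $2k+3$ such vertices. By Lemma 3, $C$ has at most $4k+2$ others.

*Each span has at most $3(6k+5)+2(k+1)=20k+17$ clean vertices.* Suppose the span of $v\to u$ has more. Lemma 2(b) gives a terminal $s$ with $k+1$ clean vertices ranked above $u$ and below $s$, and $k+1$ ranked above $s$ and below $v$. Then $u\Rightarrow s\Rightarrow v$, and Rule 2 applies.

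There are at most $k$ spans, and they cover $V$ by Rule 1 and Lemma 2(a). Hence
$$|V|\le 2k+k(20k+17)=20k^2+19k.$$
This proves Theorem 1. ∎

## 4. A linear kernel: proof of Theorem 2

We repeat the argument with a local budget in place of $k$. Call a ranking *optimal* if its cost is $\operatorname{opt}(T)$.

Let $c(X)$ be the number of arcs entering $X\subseteq V$, and let $d^-$ denote in-degree in $T$. Then
$$c(X)=\sum_{x\in X}d^-(x)-\binom{|X|}{2}.\tag{3}$$
So if we prescribe the size of $X$ and the membership of some vertices, we minimise $c(X)$ by filling $X$ with the unprescribed vertices of smallest in-degree.

A *split* is an ordered partition $(L,Z,R)$ of $V$, with empty parts allowed, such that $Z\cap S=\emptyset$. Its *width* is the number of arcs going from a later part to an earlier one.

**Lemma 5.** *If a split $(L,Z,R)$ has width $\beta$, then every optimal ranking has at most $\beta$ backward arcs that lie in neither $T[L]$ nor $T[R]$.*

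*Proof.* In the set of backward arcs, replace those lying in neither $T[L]$ nor $T[R]$ by the $\beta$ arcs counted by the width. A cycle avoiding the new set lies inside $L$, $Z$ or $R$. It therefore lies in $Z$ or has no backward arc, so it is not an $S$-cycle. Thus the new set is a solution, and by optimality it is no smaller than the old one. ∎

### Local reversal

Write $x\rightsquigarrow y$ if there are vertex sets $X\ni x$ and $Y\not\ni y$ with
$$|Y|-|X|>2c(X)+2c(Y).$$
This can be tested in polynomial time: use (3), trying every size, to minimise $|X|+2c(X)$ and separately to maximise $|Y|-2c(Y)$.

**Lemma 6.** *If $x\rightsquigarrow y$, then $f(x)\le f(y)$ in every optimal ranking.*

*Proof.* An *inversion* of a set $X$ is a pair $(a,a')$ with $a\in X$, $a'\notin X$ and $f(a)>f(a')$. The arc joining such a pair either enters $X$ or is a backward arc leaving $X$. By Lemma 5 for the split $(X,\emptyset,V\setminus X)$, every set $X$ has at most $2c(X)$ inversions.

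Let $X,Y$ witness $x\rightsquigarrow y$, and suppose $f(x)>f(y)$. For each $w\in Y\setminus X$, either $(x,w)$ is an inversion of $X$ or $(w,y)$ is an inversion of $Y$. Hence $|Y\setminus X|\le 2c(X)+2c(Y)$, a contradiction. ∎

> **Rule 2′.** If $v\to u$ is an arc and $u\rightsquigarrow s\rightsquigarrow v$ for some terminal $s$, reverse this arc and decrease $k$ by one.

By Lemma 6, this arc is backward in every optimal ranking. A reversal changes the cost of any ranking by at most one, so the rule lowers $\operatorname{opt}$ by exactly one.

### Local shrinking

Sort the non-terminals by nondecreasing in-degree in $T$. A *candidate* is a split $(L,Z,R)$ with two properties:

- $L\setminus S$, $Z$ and $R\setminus S$ are consecutive intervals of this order;
- $L\cap S$ is the set of terminal in-neighbours of some non-terminal.

There are $O(n^3)$ candidates.

> **Rule 3′.** Suppose a candidate $(L,Z,R)$ of width $\beta$ has $|Z|\ge7\beta+6$. Let $C$ be the set of vertices of $Z$ incident with none of the $\beta$ arcs counted by the width. Choose a set $W\subseteq C$ of $2\beta+4$ vertices, each with more than $\beta$ in-neighbours and more than $\beta$ out-neighbours in $C$. Shrink $W$ (with $b=\beta$).

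Each of the $\beta$ arcs has at most one end in $Z$. So $|C|\ge6\beta+6$, and $W$ exists by Lemma 3.

This rule preserves $\operatorname{opt}$. Take an optimal ranking of $T$. For $w\in W$ and $s\in S\cap R$, there are more than $\beta$ paths $w\to x\to s$ with $x\in C$. All their arcs have an end in $Z$, so by Lemma 5 one of the paths has no backward arc. Hence $f(w)<f(s)$. Symmetrically, $f(s)<f(w)$ for $s\in S\cap L$. Thus $W$ lies in one bag, and Lemma 4(a) gives $\operatorname{opt}(T')\le\operatorname{opt}(T)$.

Conversely, the split $(L,(Z\setminus W)\cup W',R)$ of $T'$ has width at most $\beta$, since shrinking increases no $p_x$ or $q_x$. By Lemma 5, an optimal ranking of $T'$ satisfies the hypothesis of Lemma 4(b). So $\operatorname{opt}(T)\le\operatorname{opt}(T')$.

### The size bound

Apply Rules 1, 2′ and 3′ as long as possible. Each step decreases $|V|+\operatorname{opt}(T)$, which is at most $n^2$, so this takes polynomial time. We show that afterwards $|V|\le217\operatorname{opt}(T)$. The algorithm can then answer no if $|V|>217k$, and output the instance otherwise.

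Fix an optimal ranking, with set $F$ of backward arcs. Let $I$ be an inclusion-maximal span, and let $b$ be the number of arcs of $F$ with an end in $I$. A backward arc whose span meets $I$ has an end in $I$, since otherwise its span would strictly contain $I$. Consequently, for every $x\in I$,
$$c(\{w:f(w)<f(x)\})\le b\quad\text{and}\quad c(\{w:f(w)\le f(x)\})\le b,\tag{4}$$
because an arc entering either set is backward and has $x$ in its span.

*Each bag in $I$ has at most $14b+5$ vertices.* Suppose a bag $B\subseteq I$ has more, and let $A$ be the set of vertices below it. At most $b$ vertices of $B$ are ends of backward arcs, so $B$ has a clean vertex. The terminal in-neighbours of this vertex are exactly $A\cap S$. Hence there is a candidate $(L,Z,R)$ with $L\cap S=A\cap S$, $|L|=|A|$ and $|Z|=|B|$. By (3) and (4), its width is at most
$$c(L)+c(L\cup Z)\le c(A)+c(A\cup B)\le2b.$$
Since $|Z|\ge14b+6$, Rule 3′ applies, a contradiction.

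*The span $I$ has at most $3(14b+5)+2(4b+1)=50b+17$ vertices.* Suppose it has more, and let $v\to u$ be an arc with span $I$. Apply Lemma 2(b) with $C=I$ and $r=4b+1$ to obtain a terminal $s\in I$. The sets $X=\{w:f(w)\le f(u)\}$ and $Y=\{w:f(w)<f(s)\}$ satisfy $|Y|-|X|>4b$. By (4), they witness $u\rightsquigarrow s$. In the same way $s\rightsquigarrow v$, so Rule 2′ applies, a contradiction.

By Lemma 2(a), the inclusion-maximal spans cover $V$. Choose a minimal subfamily $I_1,\dots,I_h$ that covers $V$, and let $b_i$ be the value of $b$ for $I_i$. Among three intervals with a common point, one is covered by the other two. So each vertex lies in at most two of the $I_i$. As each arc has two ends, $\sum_i b_i\le4|F|$. Since also $h\le|F|$,
$$|V|\le\sum_{i=1}^h(50b_i+17)\le217|F|.$$
This proves Theorem 2. ∎

## 5. The algorithm: proof of Theorem 3

By Theorem 1, it suffices to achieve time $2^{O(\sqrt k)}n^{O(1)}$. Call $X\subseteq V$ a *$k$-cut* if $c(X)\le k$.

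**Listing the $k$-cuts.** Fix a size $i$, and let $P$ consist of $i$ vertices of smallest in-degree. Let $X$ be a $k$-cut of size $i$. By (3), $c(P)\le c(X)\le k$. Put $A=P\setminus X$, $A'=X\setminus P$ and $a=|A|=|A'|$. Every arc between $A$ and $A'$ enters $P$ or $X$, so $a^2\le2k$.

Every arc of $T[P]$ with tail in $A$ lies inside $A$ or enters $X$. So the out-degrees in $T[P]$ of the vertices of $A$ sum to at most $\binom a2+k\le2k$. Number the vertices of $P$ as $1,2,\dots$ by nondecreasing out-degree in $T[P]$. Vertex $j$ has out-degree at least $(j-1)/2$, since there are $\binom j2$ arcs among the first $j$ vertices. Hence the numbers of the vertices of $A$ sum to at most $4k+a\le6k$. Symmetrically, the same holds for $A'$ when $V\setminus P$ is numbered by nondecreasing in-degree in $T-P$.

Thus $X$ is determined by $i$ and two sets of positive integers, each with sum at most $6k$. The number of partitions of an integer $m$ is at most $e^{\pi\sqrt{2m/3}}$ [5]. So there are $2^{O(\sqrt k)}$ such sets, and backtracking lists them. This lists all $k$-cuts in time $2^{O(\sqrt k)}n^{O(1)}$.

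**A shortest path.** Form an acyclic digraph whose nodes are the $k$-cuts. Join $X$ to $Y\supsetneq X$ if $Y\setminus X$ is a single terminal or contains no terminal. The length of this step is the number of arcs of $T$ from $Y\setminus X$ to $X$.

The prefixes of a ranking of cost at most $k$ are $k$-cuts, and they form a path from $\emptyset$ to $V$ of length at most $k$. Conversely, the arcs counted along any path from $\emptyset$ to $V$ form a solution, because a cycle avoiding them lies inside one of the sets $Y\setminus X$. So one shortest-path computation decides the instance. ∎
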